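\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}{Algorithm}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hf}{\widehat{f}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rdet}{R^{\mathrm{det}}}
\newcommand{\one}{\mathbf{1}}

\title{Exact risk monotonization of arbitrary prediction procedures\\ at the optimal rate}
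\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Patil, Kuchibhotla, Wei and Rinaldo showed that cross-validation over the subsample size brings the limiting risk of a prediction procedure below a monotone profile, under moment and continuity conditions. We show that monotonicity can be made exact. For the 0--1, hinge, logistic, absolute and squared losses, any procedure can be converted into a randomized one whose expected risk is non-increasing at every sample size, under every distribution. With $n$ observations, the new procedure competes with the fits of the original one on the first $k$ observations, for all $k<n$ at once. The error is of order $\sqrt{\log n/(n-k)}$ for the 0--1 loss, and $\log n/(n-k)$ for the squared loss with bounded response. We prove that these high-probability rates are optimal for every $k$, even among procedures that are not monotone. Under proportional asymptotics we obtain the monotonized risk with no moment condition on the base predictors and no continuity condition on their risk profile. We also show that exact monotonization is impossible for some bounded losses and for some convex losses.
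\end{abstract}

\section{Introduction}
\label{sec:intro}

Many procedures used in overparameterized learning can get worse when they are given more data. The standard example is minimum-norm least squares, whose risk diverges as the sample size $n$ approaches the number of features $p$ \citep{hastie}. \citet{patil} proposed a general remedy, the zero-step procedure. It fits a base procedure $\tf$ on subsamples of many sizes and selects one fit on held-out data. Suppose that the risk of $\tf$ converges to $\Rdet(\zeta)$ at aspect ratio $\zeta$. Their main result (Theorem 3.11 there) states that, as $p/n\to\gamma$,
\begin{equation}
\label{eq:source}
\Big(R(\hf^{\mathrm{zs}})-\min_{\zeta\ge\gamma}\Rdet(\zeta)\Big)_+=o_p(1).
\end{equation}
It requires a convex loss, moment conditions on the losses of all the fitted predictors, and continuity properties of $\Rdet$.

Statement \eqref{eq:source} places the risk below a monotone function. It does not make the risk itself monotone. That conclusion needs a further uniform convergence assumption, and it then holds only in the limit. Exact monotonization is known for the 0--1 loss \citep{bousquet}. That construction gives up a constant fraction of the sample, which changes the aspect ratio, so it does not yield \eqref{eq:source}. This leaves the following question:
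\begin{center}
\emph{Can the risk be made exactly monotone without weakening the oracle guarantee?}
\end{center}
We show that it can for each of the five losses that \citet{patil} work out, and that it cannot for arbitrary losses. Below, $R$ is the conditional prediction risk and $\cD_k$ consists of the first $k$ observations.

\begin{theorem}[Informal monotonization result]
Let $\tf$ be any prediction procedure, and let the loss be the 0--1, hinge, logistic, absolute or squared loss. There is a randomized procedure $\hf$, using $\tf$ as a black box, with the following properties.
\begin{enumerate}
\item For every distribution and every $n\ge1$, $\EE R(\hf_{n+1})\le\EE R(\hf_n)$.
\item Let $\beta=1/2$ for the 0--1 loss, and $\beta=1$ for the squared loss with $|Y|\le1$. For $n\ge3$, with probability at least $1-n^{-2}$,
\[
R(\hf_n)\le\min_{k<n}\bigg\{R(\tf(\cdot;\cD_k))+C\Big(\frac{\log n}{n-k}\Big)^{\beta}\bigg\}.
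\]
No procedure achieves a smaller order of error, for any $k$.
\item Statement \eqref{eq:source} holds for $\hf$, and in $L_1$, whenever the risk of $\tf$ has a pointwise limit $\Rdet$. The only other condition is uniform integrability of $|Y|$ for the absolute loss, and of $Y^2$ for the squared loss.
\end{enumerate}
\end{theorem}

\paragraph{Core idea: separating selection from adoption.}
A selection rule sometimes prefers the worse of two predictors, and each such mistake can raise the expected risk. We therefore use cross-validation only to name a target. The output is a mixture, and it moves weight toward the target in proportion to the loss difference on each new observation. The expected change in risk is then minus a square, whether or not the target is good. A good target gains weight exponentially fast, so a polynomially small initial weight is enough. For the squared loss, whose differences are unbounded, we instead add a small amount of noise that exactly cancels the bias caused by clipping.

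\subsection{Summary of results}

\begin{itemize}
\item \textbf{Sequential cross-validation.} Lemma~\ref{lem:cv} gives an oracle inequality for all hold-out sizes at once, so no validation size has to be chosen.
\item \textbf{Losses with bounded differences.} Theorem~\ref{thm:bounded} covers finite sets of predictions, Lipschitz losses and bounded separable losses. The conditional risk is a supermartingale: the next observation does not hurt on average, whatever has been observed so far.
\item \textbf{Squared loss.} Theorem~\ref{thm:square} gives exact monotonicity with no assumption on the distribution, together with the fast rate. Corollary~\ref{cor:pa} draws the consequences of both theorems under proportional asymptotics.
\item \textbf{Limits.} Theorem~\ref{thm:lower} gives the matching lower bounds. Proposition~\ref{prop:impossible} shows that some restriction on the loss is necessary.
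\end{itemize}

\subsection{Other related work}

\paragraph{Monotone learning.}
The problem goes back to \citet{devroye} and \citet{viering}. \citet{mhammedi} obtains monotonicity for bounded losses with high probability, and in expectation up to an additive term. \citet{pestov} constructs a monotone, universally consistent binary classifier.

The closest result is that of \citet{bousquet}. For the 0--1 loss with finitely many labels, they convert any procedure into a monotone one. Its expected risk is within $O(\sqrt{\log n/n})$ of that of the base procedure at \emph{some} sample size between $n/30-1$ and $n$. We compete with \emph{every} smaller sample size, obtain conditional monotonicity, and treat other losses, including regression losses. Two ideas come from their work: keeping some weight on a random guess, and degrading the output slightly to pay for later selection errors.

\paragraph{Monotonicity of particular estimators.}
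\citet{bagging} extend the asymptotic theory of \citet{patil} to bagged predictors. \citet{sellke} prove exact monotonicity of maximum likelihood in well-specified Gaussian and Gamma models.

\paragraph{Tools.}
Our weight update is a form of the learning rule of \citet{cross}. That such rules improve the expected payoff at every step is known as absolute expediency; see \citet{borgers}. Dyadic windows are standard in adaptive online learning \citep{daniely}. Moving toward a candidate along a segment to obtain a fast rate follows the star algorithm of \citet{audibert}.

\subsection{Organization and notation}

Section~\ref{sec:cv} describes the selection rule, and Sections~\ref{sec:bounded} and~\ref{sec:square} apply it. Section~\ref{sec:pa} treats proportional asymptotics, Section~\ref{sec:limits} contains the negative results, and Section~\ref{sec:discussion} lists open questions. The proofs are in the Supplement.

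The letter $C$ denotes absolute constants. The letters $N,N'$ always denote powers of two, including $1$. We write $[a]_T=\max\{-T,\min\{a,T\}\}$. All maps are assumed measurable.

\section{Sequential cross-validation and model selection}
\label{sec:cv}

\subsection{Setting}

Let $Z_i=(X_i,Y_i)$, $i\ge1$, be i.i.d.\ from $P$, and let $(X,Y)$ be an independent copy. Predictions lie in a set $\cA$, and the loss $\ell(y,a)$ is non-negative. A \emph{predictor} is a Markov kernel $Q$: at $x$, it predicts a draw from $Q(x,\cdot)$. Functions with values in $\cA$ and distributions on $\cA$ are special cases. For $z=(x,y)$, put
\[
\ell(Q;z)=\int\ell(y,a)\,Q(x,\mathrm{d}a),\qquad R(Q)=\int\ell(Q;z)\,\mathrm{d}P(z).
\]
Both are linear in $Q$. Let $\cF_n$ be generated by $\cD_n$ and an independent random seed. A \emph{procedure} is a sequence of $\cF_n$-measurable predictors $\hf_n$, defined without knowledge of $P$.

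\begin{definition}[Exact monotonicity]
A procedure is \emph{monotone} if $\EE R(\hf_{n+1})\le\EE R(\hf_n)$ for all $P$ and all $n\ge1$. It is \emph{conditionally monotone} if $\EE[R(\hf_{n+1})\mid\cF_n]\le R(\hf_n)$ almost surely, for all $P$ and all $n\ge1$.
\end{definition}

Our input is a sequence of $\cF_k$-measurable lists $\cH_k$, $k\ge0$, each containing at most $(k+1)^2$ functions with values in $\cA$. The basic case is $\cH_k=\{\tf(\cdot;\cD_k)\}$. Longer lists can hold bagged or boosted versions of $\tf$. Members of the lists are called \emph{candidates}, and a member of $\cH_k$ is \emph{available} at all times $t\ge k$. At most $8N^3$ candidates are available before time $2N$.

\subsection{Oracle risk inequality}

\emph{Epoch $N$} consists of the times $N<t\le2N$. A \emph{window of level $s$} in this epoch is a set $\{t-2^s+1,\dots,t\}$, where $N<t<2N$ and $2^s$ divides $t$. It lies inside the epoch, and there are at most $2N$ windows in total.

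\begin{algorithm}[Sequential cross-validation in epoch $N$]
\label{alg:cv}
The inputs are the candidates, an initial predictor $F_N$, a score $W(F,H;z)$, a move $\mathsf{M}(F,H)$ and thresholds $\eps_s>0$. For $t=N+1,\dots,2N-1$, look for a pair $(s,H)$ such that:
\begin{enumerate}
\item $2^s$ divides $t$, and no switch occurred strictly between times $t-2^s$ and $t$;
\item the candidate $H$ is available at time $t-2^s$;
\item the average of $W(F_{t-1},H;Z_i)$ over $t-2^s<i\le t$ is at least $2\eps_s$.
\end{enumerate}
If there is such a pair, take the first one with the smallest $s$ and set $F_t=\mathsf{M}(F_{t-1},H)$. This is a \emph{switch of level $s$}. Otherwise set $F_t=F_{t-1}$. Finally, set $F_{2N}=F_{2N-1}$.
\end{algorithm}

Fix a risk functional $\cR$ and $\kappa\in\{1,2\}$. Consider a window of level $s$ ending at $t$, the predictor $F=F_{t-2^s}$, and a candidate $H$ available at time $t-2^s$. Let $S$ be the average of $W(F,H;Z_i)$ over the window. We call the epoch \emph{reliable} if, for every such window and candidate,
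\begin{equation}
\label{eq:reliable}
\cR(F)-\cR(H)-\eps_s\;\le\;S\;\le\;\kappa\{\cR(F)-\cR(\mathsf{M}(F,H))\}+\eps_s.
\end{equation}
There are at most $16N^4$ pairs of a window and a candidate. For each pair, the observations in the window are independent of $(F,H)$.

\begin{lemma}[Deterministic oracle inequality]
\label{lem:cv}
Suppose that $\eps_s\le\eps_{s-1}\le2\eps_s$ for $s\ge1$, and that $\cR(F_N)-\cR(H)\le\eps_0$ for every candidate $H$. In a reliable epoch:
\begin{enumerate}
\item[(a)] a switch of level $s$ lowers $\cR(F_t)$ by at least $\eps_s/\kappa$;
\item[(b)] if $H$ is available at time $t_0\ge N$ and $t_0+14\cdot2^s\le t\le2N$, then $\cR(F_t)\le\cR(H)+3\eps_s$.
\end{enumerate}
\end{lemma}

\section{Application 1: Losses with bounded differences}
\label{sec:bounded}

\subsection{Motivation}

Consider a mixture $(1-\alpha)G+\alpha H$ and a new observation $Z$. Increase $\alpha$ by $c\{\ell(G;Z)-\ell(H;Z)\}$, where $c\ge0$ is chosen before $Z$ is seen. The expected change in risk is $-c\{R(G)-R(H)\}^2\le0$.

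For the weights to stay non-negative, the loss differences must be bounded and $H$ must already have positive weight. A newly fitted predictor has no weight, and giving it some may raise the risk. However, a random guess already contains every predictor as a component. For instance, the uniform distribution on $K$ labels equals $H/K$ plus a non-negative kernel, for every $H$. A small reserve of random guessing therefore supplies the initial weight without changing the output.

\subsection{Formal description}

Fix $a_0\in\cA$ and put $\|a\|=\sup_y|\ell(y,a)-\ell(y,a_0)|$. We make one assumption, which concerns only the loss.

\begin{enumerate}
\item[(L)] There are a distribution $u$ on a countable subset of $\cA$, finite sets $\cA_N\subseteq\cA$, rounding maps $\Pi_N:\cA\to\cA_N$, and non-decreasing numbers $K_N\ge1$ and $b_N>0$, such that
\[
u(\{a\})\ge1/K_N\ \text{ and }\ \|a\|\le b_N\quad\text{for all }a\in\cA_N,\qquad\text{and}\qquad\int\|a\|\,\mathrm{d}u(a)\le b_1.
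\]
\end{enumerate}

\begin{example}[Finitely many predictions]
\label{ex:finite}
Suppose $|\cA|=K$ and $0\le\ell\le1$. Take $u$ uniform, $\Pi_N$ the identity, $K_N=K$ and $b_N=1$.
\end{example}

\begin{example}[Lipschitz losses]
\label{ex:lip}
Suppose $\cA=\RR$ and $\ell(y,\cdot)$ is 1-Lipschitz. Take $a_0=0$ and a non-decreasing sequence $T_N\in[1,N]$. Let $\cA_N$ be the multiples of $1/N$ in $[-T_N,T_N]$, and let $\Pi_N$ clip at $T_N$ and then round toward zero. Then (L) holds with
\[
u=\sum_N\frac{3}{4N^2}\,\mathrm{Unif}(\cA_N),\qquad K_N=4N^4,\qquad b_N=2T_N.
\]
Moreover, $R(\Pi_Nh)\le R(h)+1/N+\omega(T_N)$, where $\omega$ is the cost of clipping:
\begin{itemize}
\item for the hinge loss with labels $\pm1$, $\omega(T)=0$;
\item for the logistic loss with $Y\in[0,1]$, $\omega(T)=e^{-T}$, because $\ell(y,a)=(1-y)a+\log(1+e^{-a})$, and symmetrically for negative $a$;
\item for the absolute loss, $\omega(T)=\EE(|Y|-T)_+$, because clipping is a contraction.
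\end{itemize}
\end{example}

\begin{example}[Bounded separable losses]
\label{ex:sep}
Suppose $0\le\ell\le1$, and that $a_1,a_2,\dots$ is dense in $\cA$ for the distance $\sup_y|\ell(y,a)-\ell(y,a')|$. Give $a_i$ mass $2^{-i}$, and let $\Pi_N$ choose a nearest point among the first $1+\log_2N$. Then (L) holds with $K_N=2N$ and $b_N=1$. By bounded convergence, $R(\Pi_Nh)\to R(h)$ for every $h$.
\end{example}

The procedure keeps a \emph{main predictor} $Q$ with weight $w$, and a \emph{reserve} $U=\sum_NU_N$ of non-negative kernels. Its output is always $wQ+U$. We write $|U_N|$ for the total mass of $U_N(x,\cdot)$, which will not depend on $x$.

\begin{algorithm}[Mixture procedure]
\label{alg:mix}
Start with $w=1/2$, $Q=u$ and $U_N=u/(4N)$, so that $\hf_0=\hf_1=u$. In epoch $N$, put
\[
B=3b_N,\qquad\Lambda=12\log(2K_NN),\qquad\eps_s=B\sqrt{8\Lambda/2^s},\qquad\delta=1/(32K_NN^5).
\]
Restart Algorithm~\ref{alg:cv} from $F_N=Q$, with candidates $\Pi_Nh$, score $W=\ell(F;z)-\ell(H;z)$ and move $\mathsf{M}(F,H)=H$. At each time $t$ of the epoch, do the following.
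\begin{enumerate}
\item If a switch occurred earlier in the epoch, set
\[
\alpha\leftarrow\alpha+\eta\,\alpha(1-\alpha)\,\frac{\ell(G;Z_t)-\ell(F_{t-1};Z_t)}{B},\qquad Q\leftarrow(1-\alpha)G+\alpha F_{t-1}.
\]
\item If there is a switch of level $s$ at time $t$, set, in this order,
\begin{gather*}
G\leftarrow Q,\qquad\eta\leftarrow\eps_s/(4B),\qquad\alpha\leftarrow\delta/(w+\delta),\\
Q\leftarrow(1-\alpha)G+\alpha F_t,\qquad w\leftarrow w+\delta,\qquad U_N\leftarrow U_N-\delta F_t.
\end{gather*}
\item If $t=2N$, set $Q\leftarrow(wQ+U_N)/(w+|U_N|)$, then $w\leftarrow w+|U_N|$ and $U_N\leftarrow0$.
\item Return $\hf_t=wQ+U$.
\end{enumerate}
\end{algorithm}

Steps 2 and 3 move mass from the reserve to the main predictor. They leave the output unchanged.

\subsection{Risk behavior}

\begin{theorem}[Exact monotonization under bounded differences]
\label{thm:bounded}
Assume (L), and let the lists $\cH_k$ be arbitrary.
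\begin{enumerate}
\item[(a)] Algorithm~\ref{alg:mix} is conditionally monotone.
\item[(b)] Let $n\ge3$ and $N<n\le2N$. For every $P$, with probability at least $1-n^{-2}$, for all $k<n$ and all $h\in\cH_k$,
\[
R(\hf_n)\le\max\{R(\Pi_{N/2}h),R(\Pi_Nh)\}+Cb_N\sqrt{\frac{\log(K_Nn)}{n-k}}.
\]
In addition, $R(\hf_n)\le R(a_0)+3b_N$ always.
\item[(c)] For the 0--1 loss with any finite number of labels, a variant of the algorithm is conditionally monotone and satisfies the bound in (b) in the form
\[
R(\hf_n)\le R(h)+C\sqrt{\log n/(n-k)}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Bounds in expectation]
For the 0--1 loss, part (c) gives $\EE R(\hf_n)\le\EE R(\tf(\cdot;\cD_k))+C\sqrt{\log n/(n-k)}$ for every $k<n$. Taking $k\le n/2$ recovers the rate of \citet{bousquet}. Their guarantee does not extend to $k=n-o(n)$, which is the range needed for \eqref{eq:source}. In Example~\ref{ex:sep}, part (b) gives $\lim_n\EE R(\hf_n)\le\inf_k\EE R(\tf(\cdot;\cD_k))$.
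\end{remark}

\section{Application 2: Squared loss}
\label{sec:square}

\subsection{Motivation}

Now let $\ell(y,a)=(y-a)^2$ on $\RR\times\RR$. Clipping the response restores boundedness, but a switch that lowers the clipped risk may raise the true risk. For $|a|\le T$, define
\[
g_T(y,a)=(y^2-T^2)_++2(y-[y]_T)\,a.
\]
Expanding the squares gives
\begin{equation}
\label{eq:identity}
(y-a)^2+g_T(y,a)=([y]_T-a)^2+2(y^2-T^2)_+.
\end{equation}
The function $g_T$ is non-negative, so it can serve as a variance. Adding centered noise of variance $v$ to a prediction raises its risk by exactly $v$. We take $v$ to be $g_T$ evaluated at one held-out observation. By \eqref{eq:identity}, the expected risk then equals the clipped risk plus a term that does not depend on the predictor.

\subsection{Formal description}

Fix a positive non-decreasing sequence $T_n$ with $T_n^2\le nT_1^2$. Let $N(t)$ be the epoch containing $t$, with $N(0)=N(1)=1$. In this section the $F_t$ are real-valued functions, and $(F+H)/2$ is a pointwise average.

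\begin{algorithm}[Compensated procedure]
\label{alg:square}
Set $F_0=F_1=0$. In epoch $N$, put $T=T_N$, $\Lambda=12\log(2N)$ and $\eps_s=44T^2\Lambda/2^s$. Continue Algorithm~\ref{alg:cv} from $F_N$, with candidates $[h]_T$, move $\mathsf{M}(F,H)=(F+H)/2$, and score
\[
W(F,H;z)=([y]_T-F(x))^2-([y]_T-H(x))^2+\tfrac14(F(x)-H(x))^2.
\]
For $n\ge1$, the predictor $\hf_n$ returns $F_{n-1}(x)\pm\sqrt{V_n}$ with a fair random sign, where
\[
V_n=g_{T_{N(n-1)}}\big(Y_n,F_{n-1}(X_n)\big)+T_1^2/n.
\]
\end{algorithm}

\subsection{Risk behavior}

\begin{theorem}[Exact monotonization under squared loss]
\label{thm:square}
Let the lists $\cH_k$ be arbitrary.
\begin{enumerate}
\item[(a)] Algorithm~\ref{alg:square} is monotone. Its expected risk is finite whenever $\EE Y^2<\infty$.
\item[(b)] Let $n\ge2$, and put $\underline T=T_{\lceil n/8\rceil}$ and $\zeta_n=2\EE(Y^2-\underline T^2)_++2(Y_n^2-\underline T^2)_+$. For every $P$, with probability at least $1-n^{-2}$, for all $k<n$ and all $h\in\cH_k$,
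\[
R(\hf_n)\le R(h)+CT_n^2\,\frac{\log n}{n-k}+\zeta_n.
\]
In addition, $R(\hf_n)\le5T_n^2+\zeta_n$ always.
\end{enumerate}
\end{theorem}

\begin{remark}[Choice of $T_n$]
Monotonicity holds for every admissible choice of $T_n$. If $|Y|\le T$ and $T_n\equiv T$, then $\zeta_n=0$ and the added noise has variance $T^2/n$. Nothing is assumed about the features or the candidates, whose risks may be infinite. The sign can also be drawn once, at training time, without changing the expected risk.
\end{remark}

\section{Risk behavior under proportional asymptotics}
\label{sec:pa}

Let $P=P_p$ have $p$ features, and let $\ell$ be one of the five losses in the introduction. For the absolute loss, assume that $|Y|$ is uniformly integrable over $p$. For the squared loss, assume the same of $Y^2$. Let $\cH_0$ contain a constant predictor, and let $\cH_k$ contain $\tf(\cdot;\cD_k)$ for $k\ge1$. Use the procedure of Theorem~\ref{thm:bounded}(c), Example~\ref{ex:lip} or Theorem~\ref{thm:square}, as appropriate, with $T_n=\sqrt{1+\log n}$.

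\begin{corollary}[Asymptotic risk profile]
\label{cor:pa}
For each $p$, the map $n\mapsto\EE R(\hf_n)$ is non-increasing. In particular, $\limsup_p\EE R(\hf_{\lfloor p/\gamma\rfloor})$ is non-decreasing in $\gamma$.

Fix $\gamma\in(0,\infty)$. Let $\Phi\subseteq[\gamma,\infty]$ be a non-empty set such that, for each $\phi\in\Phi$, $R(\tf(\cdot;\cD_k))$ converges in probability to a finite constant $\Rdet(\phi)$ whenever $k,p\to\infty$ and $p/k\to\phi$. Then, as $p/n\to\gamma$,
\[
\EE\Big(R(\hf_n)-\inf_{\phi\in\Phi}\Rdet(\phi)\Big)_+\to0.
\]
\end{corollary}

\begin{remark}[Comparison with the zero-step and one-step theorems]
The corollary needs neither the moment conditions (O1) and (O2) of \citet{patil} nor any continuity of $\Rdet$. When $\EE Y^2$ is bounded, our condition for the squared loss follows from their $L_4$--$L_2$ equivalence. The limiting risk may lie strictly below the monotonized profile, and it is monotone in either case.

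The lists are long enough to hold their one-step predictors for all split sizes $(k_1,k_2)$ with $k_1+k_2\le k$. The same proof then gives the bound of their Theorem 4.4, namely the infimum of $\Rdet(\zeta_1,\zeta_2)$ over the pairs with $1/\zeta_1+1/\zeta_2\le1/\gamma$ at which the limit exists.
\end{remark}

\section{Limits of risk monotonization}
\label{sec:limits}

The errors in Theorems~\ref{thm:bounded} and~\ref{thm:square} depend on $n-k$ rather than on $n$. One might hope to do better by reusing the training data for validation, or by giving up monotonicity. At the confidence level of those theorems, neither helps.

\begin{theorem}[Optimality of the oracle inequalities]
\label{thm:lower}
Let $n\ge500$ and $1\le k<n$, and put $\theta=\min\{1,\sqrt{\log n/(n-k)}\}$. Let $\Delta=\theta/16$ for the 0--1 loss and $\Delta=\theta^2/32$ for the squared loss. There are a deterministic base procedure $\tf$ and finitely many distributions with $Y\in\{-1,1\}$ such that every procedure $\hf$ satisfies
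\[
\PP\Big(R(\hf_n)\ge\min_{j\in\{k-1,k\}}R(\tf(\cdot;\cD_j))+\Delta\Big)>n^{-2}
\]
under at least one of these distributions. Here $\hf$ need not be monotone, and it may depend arbitrarily on $\tf$ and on the family of distributions.
\end{theorem}

We next ask whether every loss can be handled. Call $\hf$ \emph{competitive} with $\tf$ if
\[
\limsup_n\EE R(\hf_n)\le\inf_k\EE R(\tf(\cdot;\cD_k))
\]
for every $P$ with bounded support. This is much weaker than the oracle inequalities above.

\begin{proposition}[Impossibility results]
\label{prop:impossible}
In each case below, there is a base procedure such that no competitive procedure has the stated property for all $P$ and all $n\ge n_0$, whatever the value of $n_0$:
\begin{enumerate}
\item[(a)] monotonicity, for the bounded loss $\ell(y,a)=\frac12(1+\operatorname{sgn}(y)\one\{a=|y|\})$ with $\cA=\RR$;
\item[(b)] monotonicity, for the convex loss $\ell(y,a)=|y|-ay$ with $\cA=[-1,1]$;
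\item[(c)] conditional monotonicity, for the squared loss.
\end{enumerate}
\end{proposition}

Part (a) shows that separability cannot be dropped from Example~\ref{ex:sep}. Part (b) shows that convexity, the condition on the loss in \eqref{eq:source}, is not enough for exact monotonization. Part (c) explains why Theorem~\ref{thm:square} asserts monotonicity only in expectation.

\section{Discussion}
\label{sec:discussion}

For the 0--1 loss, and for the squared loss with bounded response, exact monotonicity costs only a constant factor in the best possible high-probability oracle inequality. Three questions remain open here.

\paragraph{Rates in expectation.}
Theorem~\ref{thm:lower} concerns events of polynomially small probability. We do not know the optimal error in expectation when $n-k$ is much smaller than $n$.

\paragraph{Other unbounded losses.}
Assumption (L) and the squared loss give two sufficient conditions, and Proposition~\ref{prop:impossible} gives obstructions. We do not have a characterization of the losses that admit exact monotonization.

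\paragraph{Randomization.}
Both procedures randomize their predictions. For a convex loss, replacing the prediction by its mean preserves the oracle inequality, but it need not preserve monotonicity. The classifier of \citet{pestov} is deterministic. Is there a deterministic conversion with the guarantees of Theorem~\ref{thm:square}?

\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{E.\arabic{equation}}
\begin{center}
\Large\bf Supplement
\end{center}

The proofs follow the order of the main text. The standard inequalities they use are stated in Section~\ref{sec:tools}.

\section{Proofs related to sequential cross-validation}

\subsection{Proof of Lemma~\ref{lem:cv}}

At a switch of level $s$, condition 1 of Algorithm~\ref{alg:cv} gives $F_{t-1}=F_{t-2^s}$, and condition 3 gives $S\ge2\eps_s$. The upper bound in \eqref{eq:reliable} now proves (a). In particular, $\cR(F_t)$ is non-increasing.

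For (b), put $t_j=t_0+14(2^j-1)$. We show by induction on $j\le s$ that $\cR(F_{t_j})\le\cR(H)+3\eps_j$. The case $j=0$ holds by assumption.

For $j\ge1$, the interval $(t_{j-1},t_j]$ has length $7\cdot2^j$ and ends before $2N$. It therefore contains six disjoint windows of level $j$. There are two cases.

\emph{Each of the six windows contains a switch of level at most $j$.} Each such switch lowers $\cR$ by at least $\eps_j/2$. Hence
\[
\cR(F_{t_j})-\cR(H)\le3\eps_{j-1}-3\eps_j\le3\eps_j.
\]

\emph{One of the windows, ending at $t$, contains no such switch.} The other times in this window are not multiples of $2^j$, so a switch at one of them would have level below $j$. Thus there is none, and conditions 1 and 2 hold for $(j,H)$ at time $t$. Condition 3 must fail, since otherwise a switch of level at most $j$ would occur at $t$. The lower bound in \eqref{eq:reliable} gives $\cR(F_{t-1})-\cR(H)\le3\eps_j$.

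In both cases the induction step follows, and hence so does (b). \qed

\subsection{Choice of epoch and level}

Let $N<n\le2N$ and $n-k\ge64$. We claim that there are $N'\in\{N/2,N\}$ and integers $t_0$ and $s\ge0$ with
\begin{equation}
\label{eq:choice}
t_0\ge\max\{k,N'\},\qquad t_0+16\cdot2^s\le\min\{n,2N'\},\qquad2^s\ge(n-k)/128.
\end{equation}
Indeed, the interval $[\max\{k,N/2\},n]$ has length at least $(n-k)/2$. Its intersection with one of $[N/2,N]$ and $[N,2N]$ has length $L\ge(n-k)/4\ge16$. Let $t_0$ be the left endpoint of this intersection, and choose $s$ with $16\cdot2^s\le L<32\cdot2^s$.

\section{Proofs related to losses with bounded differences}

We may assume that $R(a_0)<\infty$. Otherwise every risk appearing in Theorem~\ref{thm:bounded}(a,b) is infinite.

\subsection{Proof of Theorem~\ref{thm:bounded}(a)}

\paragraph{The algorithm is well defined.}
In epoch $N$ there are at most $N$ switches. Each removes $\delta F_t\le\delta K_Nu$ from $U_N$, and $N\delta K_N\le1/(4N)$. So the reserve stays non-negative.

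For a non-negative kernel, write $\|Q\|=\sup_x\int\|a\|\,Q(x,\mathrm{d}a)$. The main predictor starts with $\|Q\|\le b_1$. As long as $\alpha\in[0,1]$, Steps 1 and 2 replace it by a mixture of an earlier main predictor and a candidate. Step 3 raises $\|Q\|$ by at most $\|U_N\|/w\le b_1/(2N)$. These increments sum to at most $b_1$, so $\|Q\|\le2b_N$ throughout epoch $N$.

It follows that the scores, and the loss differences in Step 1, are at most $B=3b_N$ in absolute value. A switch of level $s$ therefore requires $2\eps_s\le B$. Hence $s\ge1$ and $\eta\le1/8$, so $\alpha$ does remain in $(0,1)$.

During epoch $N$, the reserve has mass at most $1/(2N)$, and $\|U\|\le b_N/(2N)$. Consequently, at every stage of the epoch,
\begin{equation}
\label{eq:reserve}
|R(wQ+U)-R(Q)|\le B/(2N).
\end{equation}
We also have $\|\hf_n\|\le3b_N$, which proves the last assertion of part (b).

\paragraph{Monotonicity.}
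Only Step 1 changes the output. The quantities $w,\alpha,\eta,G,F_{t-1}$ that enter it are $\cF_{t-1}$-measurable. By linearity of $R$, whenever this step is performed,
\[
\EE[R(\hf_t)\mid\cF_{t-1}]-R(\hf_{t-1})=-\frac{w\eta\,\alpha(1-\alpha)}{B}\,\{R(G)-R(F_{t-1})\}^2\le0.
\]
This proves part (a). \qed

\subsection{Proof of Theorem~\ref{thm:bounded}(b)}

Fix an epoch $N$. Let $Q_t$ be the main predictor just after Step 1 at time $t$. For a switch at time $\tau$, put $\Delta_\tau=R(Q_\tau)-R(F_\tau)$, so that $\Delta_\tau\le B$.

\paragraph{Step 1: A good event.}
Take $\cR=R$ and $\kappa=1$. By Hoeffding's inequality, each instance of \eqref{eq:reliable} fails with probability at most $2e^{-4\Lambda}$. So the epoch is reliable except with probability $32N^4e^{-\Lambda}$.

Next, fix a time $\tau$. Condition on $\cF_\tau$, and suppose that a switch of level $s$ occurs at $\tau$ with $\Delta_\tau\ge\eps_s$. Let $\alpha_t$, $t\ge\tau$, be the weights obtained by continuing the update indefinitely with $G=Q_\tau$, $F_\tau$ and $\eta$ held fixed. They agree with the actual weights until the next switch or the end of the epoch. Put
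\[
O_t=\frac{1-\alpha_t}{\alpha_t},\qquad D_t=\frac{\ell(Q_\tau;Z_t)-\ell(F_\tau;Z_t)}{B}\in[-1,1].
\]
Then $O_\tau\le1/\delta$, and
\[
\frac{O_t}{O_{t-1}}=1-\frac{\eta D_t}{1+\eta(1-\alpha_{t-1})D_t}\le1-\eta D_t+2\eta^2.
\]
Since $\EE[D_t\mid\cF_{t-1}]=\Delta_\tau/B\ge4\eta$, we obtain $\EE[O_t\mid\cF_{t-1}]\le(1-2\eta^2)O_{t-1}$. Also $2\eta^2\cdot2^s=\Lambda$. By Ville's inequality,
\begin{equation}
\label{eq:mature}
1-\alpha_t\le O_t\le1/N\qquad\text{for all }t\ge\tau+2^s,
\end{equation}
except with probability $Ne^{-\Lambda}/\delta=32K_NN^6e^{-\Lambda}$.

Call the epoch \emph{good} if it is reliable and \eqref{eq:mature} holds for every switch with $\Delta_\tau\ge\eps_s$. By a union bound over $\tau$, the epoch fails to be good with probability at most
\[
64K_NN^7e^{-\Lambda}\le1/(64N^5).
\]
In Steps 2 and 3 we assume that the epoch is good.

\paragraph{Step 2: Every switch has the required advantage.}
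Put $e_t=R(Q_t)-R(F_{t-1})$. Up to and including the first switch, $e_t=0$. If $\tau$ is the last switch strictly before $t$, then
\begin{equation}
\label{eq:rec}
e_t=(1-\alpha_t)\Delta_\tau,\qquad R(Q_t)=R(Q_\tau)-\alpha_t\Delta_\tau,\qquad\Delta_\tau=e_\tau+R(F_{\tau-1})-R(F_\tau).
\end{equation}
By Lemma~\ref{lem:cv}(a) and induction, $e_t\ge0$ for all $t$, and $\Delta_\tau\ge\eps_s$ at every switch of level $s$. So \eqref{eq:mature} applies to all switches. Moreover, by \eqref{eq:rec},
\begin{equation}
\label{eq:ceiling}
R(Q_t)\le R(Q_\tau)\ \text{ for every switch time }\tau\le t,\qquad\text{and}\qquad R(Q_t)\le R(F_N).
\end{equation}

We also need an upper bound on the gain at a switch. If the switch has level $s$, then the selected candidate satisfies conditions 1 and 2 of Algorithm~\ref{alg:cv} at level $s-1$. By minimality of $s$, it fails condition 3 at that level. Hence \eqref{eq:reliable} gives
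\begin{equation}
\label{eq:gain}
R(F_{\tau-1})-R(F_\tau)\le3\eps_{s-1}=3\sqrt2\,\eps_s.
\end{equation}

\paragraph{Step 3: The mixture follows the selected predictor.}
Let $N<t<2N$, and let $2^s$ divide $t$. Let $t^+$ be the first switch time at or after $t$, or $2N$ if there is none. We claim that
\begin{equation}
\label{eq:track}
e_{t'}\le11\eps_s\qquad\text{for }t\le t'\le t^+.
\end{equation}
We use induction on $t$. If there is no switch before $t$, then $e_{t'}=0$. Otherwise let $\tau$ be the last switch before $t$, and let $s'$ be its level.
\begin{itemize}
\item If $s'\le s$, then $2^{s'}$ divides both $\tau$ and $t$, so $t'\ge\tau+2^{s'}$. By \eqref{eq:mature} and \eqref{eq:rec}, $e_{t'}\le B/N\le\eps_s$.
\item If $s'>s$, the induction hypothesis at $\tau$ and \eqref{eq:gain} give
\[
e_{t'}\le\Delta_\tau\le(11+3\sqrt2)\,\eps_{s'}\le\frac{11+3\sqrt2}{\sqrt2}\,\eps_s\le11\eps_s.
\]
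\end{itemize}
This proves \eqref{eq:track}. We have $F_{t'-1}=F_{t-1}$ for $t\le t'\le t^+$, and \eqref{eq:ceiling} handles $t'>t^+$. Therefore
\begin{equation}
\label{eq:follow}
R(Q_{t'})\le R(F_{t-1})+11\eps_s\qquad\text{for all }t\le t'\le2N.
\end{equation}

\paragraph{Step 4: Conclusion.}
Let $N<n\le2N$, so that $N\ge2$. Epochs $N/2$ and $N$ are both good except with probability $33/(64N^5)\le n^{-2}$. Assume that they are, and fix $k<n$ and $h\in\cH_k$.

If $n-k<64$, the bound follows from $R(\hf_n)\le R(\Pi_Nh)+4b_N$. Otherwise choose $N',t_0,s$ as in \eqref{eq:choice}, and let $\eps_s$ be the threshold of epoch $N'$. Take a multiple $t$ of $2^s$ in $(t_0+14\cdot2^s,\,t_0+15\cdot2^s]$. Lemma~\ref{lem:cv}(b) and \eqref{eq:follow} give
\[
R(Q_{t'})\le R(\Pi_{N'}h)+14\eps_s\qquad\text{for }t\le t'\le2N'.
\]
If $N'=N$, take $t'=n$ and apply \eqref{eq:reserve}. If $N'=N/2$, take $t'=N$. By \eqref{eq:reserve}, applied before and after the merging step, the initial predictor of epoch $N$ has risk at most $R(Q_N)+Cb_N/N$. Then apply \eqref{eq:ceiling} and \eqref{eq:reserve} in epoch $N$. In both cases,
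\[
R(\hf_n)\le R(\Pi_{N'}h)+14\eps_s+Cb_N/N.
\]
Since $2^s\ge(n-k)/128$, the result follows. \qed

\subsection{Proof of Theorem~\ref{thm:bounded}(c)}

Suppose there are $K\ge2$ labels. Use Example~\ref{ex:finite}, but put $K_N=1$ in the definitions of $\Lambda$ and $\delta$. The inequality $u(\{a\})\ge1/K_N$ was used only to withdraw $\delta F_t$ from the reserve. We arrange this withdrawal differently.

Divide $U_N=u/(4N)$ into $8N^4$ accounts, each equal to $\delta u$. Assign a separate account to each pair $(t,h)$, where $t$ is in the epoch and $h$ is available at time $t-1$. During Step 1 at time $t$, replace the account $(t,h)$ by $\delta h$ if $h(X_t)=Y_t$, and by $\delta h^c$ otherwise. Here $h^c(x,\cdot)$ is uniform on the labels other than $h(x)$.

Since $u=h/K+(1-1/K)h^c$, this replacement changes the output by
\[
\delta\,\big(\one\{h(X_t)=Y_t\}-1/K\big)(h-h^c).
\]
With $\pi=1-R(h)$, we have $R(h)-R(h^c)=-\frac{K}{K-1}(\pi-1/K)$. The conditional expected change in risk is therefore $-\delta\frac{K}{K-1}(\pi-1/K)^2\le0$. By linearity, the procedure remains conditionally monotone.

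At a switch to $h$, the average score over the window is positive. So $h(X_i)=Y_i$ for some $i$ in the window, and the account $(i,h)$ equals $\delta h$. This account is unused, because the windows of different switches are disjoint. Withdraw it in Step 2.

The masses of the reserves are as before, and $\|a\|\le1$ for every label. Hence \eqref{eq:reserve} and the proof of part (b) apply unchanged. \qed

\section{Proofs related to the squared loss}

\subsection{Proof of Theorem~\ref{thm:square}}

If $\EE Y^2=\infty$, then $R(\hf_n)$ and $\zeta_n$ are infinite and there is nothing to prove. So assume that $\EE Y^2<\infty$.

\paragraph{Properties of the compensation.}
For $y>T\ge|a|$, we have $g_T(y,a)=(y-T)(y+T+2a)$, whose derivative in $T$ is $-2(T+a)\le0$. The case $y<-T$ is symmetric, and $g_T=0$ for $|y|\le T$. Hence $g_T(y,a)$ is non-increasing in $T\ge|a|$, and
\begin{equation}
\label{eq:g}
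0\le g_T(y,a)\le2(y^2-T^2)_+.
\end{equation}
For a fixed function $F$ with $|F|\le T$, put $\cR_T(F)=\EE([Y]_T-F(X))^2$. By \eqref{eq:identity},
\[
\Gamma_T(F):=R(F)+\EE g_T(Y,F(X))=\cR_T(F)+2\EE(Y^2-T^2)_+.
\]
Thus $R(F)\le\Gamma_T(F)$, and $\Gamma_T(F)$ is non-increasing in $T$. The random sign gives $R(\hf_n)=R(F_{n-1})+V_n$. Since $Z_n$ is independent of $F_{n-1}$,
\begin{equation}
\label{eq:exact}
\EE R(\hf_n)=\EE\,\Gamma_{T_{N(n-1)}}(F_{n-1})+T_1^2/n<\infty.
\end{equation}

\paragraph{Reliability.}
In epoch $N$, take $\cR=\cR_T$ with $T=T_N$, and $\kappa=2$. Fix $F$ and $H$ bounded by $T$. Put $\mu=\cR(F)-\cR(H)$ and $v=\EE(F(X)-H(X))^2$. Then
\[
\EE W=\mu+v/4,\qquad\cR(F)-\cR((F+H)/2)=\mu/2+v/4.
\]
The score factors as $W=(H-F)(2[Y]_T-\frac54F-\frac34H)$. So $|W|\le8T^2$ and $\EE W^2\le16T^2v$. By Bernstein's inequality, with probability at least $1-2e^{-\Lambda}$,
\[
|S-\EE W|\le\sqrt{\frac{32T^2v\Lambda}{2^s}}+\frac{11T^2\Lambda}{2^s}\le\frac v4+\eps_s.
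\]
This gives $\mu-\eps_s\le S\le\mu+v/2+\eps_s$, which is \eqref{eq:reliable}. The epoch is therefore reliable except with probability $32N^4e^{-\Lambda}=1/(128N^8)$. Also $0\le\cR\le4T^2\le\eps_0$, so Lemma~\ref{lem:cv} applies.

\paragraph{Part (a).}
Since $F_1=F_0$, \eqref{eq:exact} gives $\EE R(\hf_2)\le\EE R(\hf_1)$. Now let $t$ lie in epoch $N$. We have
\[
\Gamma_{T_N}(F_{t-1})\le\Gamma_{T_{N(t-1)}}(F_{t-1}).
\]
The difference $\Gamma_{T_N}(F_t)-\Gamma_{T_N}(F_{t-1})$ is at most $0$ if the epoch is reliable, and at most $4T_N^2\le4NT_1^2$ in any case. By \eqref{eq:exact} and $t(t+1)\le6N^2$,
\[
\EE R(\hf_{t+1})-\EE R(\hf_t)\le\frac{4NT_1^2}{128N^8}-\frac{T_1^2}{t(t+1)}\le0.
\]

\paragraph{Part (b).}
Put $N=N(n-1)$, so that $\underline T\le T_N\le T_n$. By \eqref{eq:g},
\begin{equation}
\label{eq:upper}
R(\hf_n)\le\Gamma_{T_N}(F_{n-1})+2(Y_n^2-\underline T^2)_++T_1^2/n.
\end{equation}
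The right side is at most $5T_n^2+\zeta_n$. This proves the last assertion, and also the main bound when $n-k\le64$.

For the remaining $k$, we have $N\ge32$. Epochs $N/2$ and $N$ are both reliable except with probability $257/(128N^8)\le n^{-2}$. On this event, $\Gamma_{T_{N(t)}}(F_t)$ is non-increasing in $t$ across the two epochs. Apply \eqref{eq:choice} with $n-1$ in place of $n$, and put $T=T_{N'}\ge\underline T$. Lemma~\ref{lem:cv}(b) gives
\[
\Gamma_{T_N}(F_{n-1})\le\Gamma_T([h]_T)+3\eps_s\le R(h)+2\EE(Y^2-\underline T^2)_++3\eps_s.
\]
The second inequality holds because clipping is a contraction. Since $\eps_s\le CT_n^2\log n/(n-k)$, substituting into \eqref{eq:upper} completes the proof. \qed

\section{Proofs related to proportional asymptotics}

\subsection{Proof of Corollary~\ref{cor:pa}}

The first assertion is the monotonicity proved above. For the second, let $h_0\in\cH_0$ be the constant predictor. Its risk is bounded uniformly in $p$.

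Suppose that $h_n\in\cH_{k_n}$, that $n-k_n\ge\sqrt n$, and that $R(h_n)\to r<\infty$ in probability. Apply Theorem~\ref{thm:bounded} or~\ref{thm:square} to both $h_n$ and $h_0$. Outside an event of probability at most $n^{-2}$,
\[
R(\hf_n)\le\min\{R(h_n),R(h_0)\}+\xi_n,
\]
where $\xi_n\ge0$ collects the error terms. We have $\EE\xi_n\to0$, because $T_n^2\log n/\sqrt n\to0$ and the clipping terms vanish, by uniform integrability where it is assumed. On the exceptional event, $R(\hf_n)\le O(\log n)+\xi_n$. Bounded convergence now gives $\EE(R(\hf_n)-r)_+\to0$.

For finite $\phi\in\Phi$, take $k_n=\min\{\lfloor p/\phi\rfloor,\,n-\lceil\sqrt n\rceil\}$. For $\phi=\infty$, take $k_n=\lfloor\sqrt n\rfloor$. In both cases $k_n\to\infty$ and $p/k_n\to\phi$. So the preceding paragraph applies with $h_n=\tf(\cdot;\cD_{k_n})$ and $r=\Rdet(\phi)$. Finally, let $\Rdet(\phi)$ approach its infimum over $\Phi$. \qed

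\section{Proofs related to the limits of risk monotonization}

\subsection{Proof of Theorem~\ref{thm:lower}}

The idea is to make the base procedure return two predictors that its training data cannot tell apart. Only the remaining observations can then decide between them.

\paragraph{Construction.}
Put $r=k-1$ and $m=n-r\le2(n-k)$, and let
\[
\eps=\min\Big\{\tfrac12,\sqrt{\log n/(8m)}\Big\}\ge\theta/4.
\]
Let $s^*$ be a most likely value of a sum of $r$ independent signs with mean $\eps$. Its probability is $p_1\ge1/k$. Let $p_0>0$ be the probability of the same value for fair signs, and put $d=1+\lfloor1/p_0\rfloor$. Then, with $0^0=1$,
\begin{equation}
\label{eq:one}
(d-1)\,p_0(1-p_0)^{d-2}\ge1/(2e).
\end{equation}

For $1\le j\le d$, let $P_j$ have density $1+\eps yx^{(j)}$ with respect to the uniform law on $\{-1,1\}^d\times\{-1,1\}$. The Bayes predictor is $x^{(j)}$ for the 0--1 loss and $\eps x^{(j)}$ for the squared loss. Put $S_l=\sum_{t\le r}Y_tX_t^{(l)}$. Under $P_j$ these sums are independent. The signs in $S_j$ have mean $\eps$, and the signs in the other sums are fair.

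Let $J=\{l:S_l=s^*\}$. Given $k-1$ observations, the base procedure returns the Bayes predictor with index $\min J$. Given $k$ observations, it ignores the last one and returns the Bayes predictor with index $\max J$. In all other cases, including $J=\emptyset$, it predicts $1$.

For $i\ne j$, let $E_{ij}$ be the event $\{J=\{i,j\}\}$. On this event the likelihoods of $\cD_r$ under $P_i$ and $P_j$ are equal, and
\[
P_i(E_{ij})=P_j(E_{ij})=q:=p_1p_0(1-p_0)^{d-2}.
\]

\paragraph{No predictor is good for two indices.}
For the 0--1 loss, let $f(x)\in[-1,1]$ be the mean prediction of a given predictor. Its excess risk under $P_j$ is $\frac\eps2(1-\EE[f(X)X^{(j)}])$. Since $\EE|X^{(i)}+X^{(j)}|=1$, the excess risks under $P_i$ and $P_j$ sum to at least $\eps/2$. For the squared loss they sum to at least $\frac12\eps^2\,\EE(X^{(i)}-X^{(j)})^2=\eps^2$.

Let $A_j$ be the event that the excess risk of $\hf_n$, evaluated under $P_j$, is at least $\Delta$. For both losses, $A_i\cup A_j$ is the whole sample space.

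\paragraph{Testing.}
We have
\[
\mathrm{KL}(P_i\|P_j)\le\chi^2(P_i\|P_j)\le2\eps^2\,\EE(X^{(i)}-X^{(j)})^2=4\eps^2.
\]
Given $E_{ij}$, the seed and the first $r$ observations have the same law under $P_i$ and $P_j$. The divergence between the two conditional laws of all the data is thus at most $4m\eps^2\le\frac12\log n$. The Bretagnolle--Huber inequality gives
\[
P_i(A_i\cap E_{ij})+P_j(A_j\cap E_{ij})\ge q/(2\sqrt n).
\]
Sum over the pairs $i<j$ and divide by $d$. By \eqref{eq:one}, some index $i$ satisfies
\[
P_i\Big(A_i\cap\bigcup_{j\ne i}E_{ij}\Big)\ge\frac{(d-1)q}{4\sqrt n}\ge\frac1{8e\,n^{3/2}}>\frac1{n^2}.
\]
On $\bigcup_{j\ne i}E_{ij}$, one of the two base fits is the Bayes predictor for $P_i$. This proves the theorem. \qed

\subsection{Proof of Proposition~\ref{prop:impossible}}

In each part, suppose that $\hf$ is competitive and has the stated property from $n_0$ onward. Parts (b) and (c) have no features, and they use the contamination argument of \citet{bahadur}.

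\paragraph{Part (a).}
The base procedure interpolates the points $(X_i,|Y_i|)$ by a polynomial of least degree. Let $X$ be uniform on $[0,1]$, and let $|Y|=\psi(X)$ with $\psi(x)=\sum_{i=0}^{n_0}c_ix^i$. Let the sign of $Y$ be independent of $X$, with mean $\mu=\pm1/2$. Then
\[
\EE R(\hf_n)=\tfrac12(1+\mu\pi_n),
\]
where $\pi_n$ is the probability that the prediction at $X$ equals $\psi(X)$.

Draw the $c_i$ independently and uniformly from $[1,2]$. The values of $\psi$ at $n_0+1$ distinct points then have a joint density. So the conditional law of $\psi(X)$ given $\cD_{n_0}$ and $X$ has no atoms. Hence we can fix $\psi$ such that $\pi_{n_0}=0$ when $\mu=1/2$.

Monotonicity now forces $\pi_n=0$ for all $n\ge n_0$ when $\mu=1/2$. The two values of $\mu$ give mutually absolutely continuous laws, so the same holds when $\mu=-1/2$. For $\mu=-1/2$, the risk of $\hf_n$ therefore stays at $1/2$. The base procedure has risk $1/4$ with $n_0+1$ observations, a contradiction.

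\paragraph{Part (b).}
The base procedure returns the sign of the sample mean. Let $\pi_n(P)\in[-1,1]$ be the expected prediction of $\hf_n$. Then $\EE R(\hf_n)=\EE|Y|-\pi_n(P)\,\EE Y$. Monotonicity gives
\[
\{\pi_n(P)-\pi_{n_0}(P)\}\,\EE Y\ge0\qquad\text{for }n\ge n_0.
\]
Let $P$ have finite support and non-zero mean. Mixing in a distant atom of mass $\eps$ reverses the sign of the mean, and changes $\pi_n$ by at most $2n\eps$. Letting $\eps\to0$ gives the opposite inequality, so $\pi_n(P)=\pi_{n_0}(P)$.

Competitiveness then forces $\pi_{n_0}(P)=\operatorname{sgn}(\EE Y)$. Apply this to the two laws on $\{-1,1\}$ with means $\pm1/2$. The prediction of $\hf_{n_0}$ must be $1$ almost surely under one law and $-1$ almost surely under the other. These laws have the same null sets, a contradiction.

\paragraph{Part (c).}
The base procedure is the sample mean. Write $\hat y_n$ for the prediction of $\hf_n$. Competitiveness under the point mass at $0$ gives some $n\ge n_0$ for which $\hat y_n$ has a finite second moment on the event $E=\{Y_1=\dots=Y_n=0\}$. Let $c$ and $\sigma^2$ be its mean and variance given $E$. They do not depend on $P$.

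Put $\mu=|c|+\sigma+1$, and let $P'$ be uniform on $\{0,2\mu\}$. Let $P_\eps$ be $(1-\eps)P'$ plus an atom of mass $\eps$, placed so that the mean of $P_\eps$ is $c$. Conditional monotonicity under $P_\eps$ gives
\[
\EE[(\hat y_{n'}-c)^2\mid E]\le\sigma^2\qquad\text{for all }n'\ge n.
\]
Under $P'$, the same conditional expectation is at most $(1-\eps)^{-(n'-n)}\sigma^2$. Letting $\eps\to0$ shows that it is at most $\sigma^2$. By the triangle inequality, $\EE[(\hat y_{n'}-\mu)^2\mid E]\ge1$ under $P'$.

So the expected excess risk under $P'$ is at least $P'(E)=2^{-n}$ for all $n'\ge n$. The excess risk of the sample mean tends to zero, a contradiction. \qed

\section{Useful inequalities}
\label{sec:tools}

Let $S$ be the average of $m$ i.i.d.\ copies of a random variable $W$. For the first two inequalities, see \citet[Chapter 2]{blm}.

\paragraph{Hoeffding.}
If $|W|\le B$, then $\PP(|S-\EE W|>\eps)\le2\exp(-m\eps^2/(2B^2))$.

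\paragraph{Bernstein.}
If $|W-\EE W|\le c$ and $\operatorname{Var}(W)\le\sigma^2$, then
\[
\PP\Big(|S-\EE W|>\sqrt{2\sigma^2\Lambda/m}+2c\Lambda/(3m)\Big)\le2e^{-\Lambda}.
\]

\paragraph{Ville.}
If $(O_t)_{t\ge t_0}$ is a non-negative supermartingale, then $\PP(\sup_tO_t>x)\le\EE O_{t_0}/x$ for all $x>0$.

\paragraph{Bretagnolle--Huber.}
For probability measures $P,P'$ and any event $A$, we have $P(A)+P'(A^c)\ge\frac12\exp(-\mathrm{KL}(P\|P'))$. See \citet[Chapter 2]{tsybakov}, which also contains the bound $\mathrm{KL}\le\chi^2$.

\end{document}
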